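\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\de}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hyperbolicity in convex domains]{An elementary approach to
hyperbolicity in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bracci and
Saracco on the equivalent forms of Kobayashi hyperbolicity for convex
domains. Its main tools are the Schwarz lemma and the theorems of Montel
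and Brouwer. Lempert's theory is not used.
\end{abstract}

\maketitle

\section{Introduction}

Convex domains are among the few domains of $\C^N$ whose invariant
metrics are well understood. In the bounded case, Harris \cite{Har} proved
that the Kobayashi distance is complete, and Lempert \cite{Le1}, \cite{Le2}
that it agrees with the Carath\'eodory distance.

An unbounded convex domain may contain a complex line. Barth \cite{Ba}
showed that this is the only obstruction to hyperbolicity, and also to
the existence of a bounded realization. For general unbounded domains,
Gaussier \cite{Ga} obtained a tautness criterion based on peak and antipeak
functions at infinity. Bracci and Saracco \cite{BS} then proved that, in the
convex case, all these properties are equivalent to one another and to
properties of the Bergman metric and of holomorphic iteration. Part of
their list was extended to $\C$-convex domains in \cite{NS}; the fixed point
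property (11) below is posed as a problem for such domains in \cite{CCS}.

The purpose of this note is to give an elementary proof of the full
result. The terminology is explained in the next section.

\begin{theorem}[Bracci--Saracco]\label{main}
For a convex domain $D\subset\C^N$, bounded or not, the conditions below
are equivalent:
\begin{enumerate}
\item some bounded domain is biholomorphic to $D$;
\item $D$ is hyperbolic;
\item $D$ is taut;
\item $D$ is complete hyperbolic;
\item every holomorphic map $\C\to D$ is constant;
\item no complex affine line lies in $D$;
\item there are $N$ linearly independent separating real hyperplanes
for $D$;
\item $D$ carries a peak function and an antipeak function at infinity;
\item $D$ admits the Bergman metric;
\item $D$ admits the Bergman metric, and this metric is complete;
\item every holomorphic map $f:D\to D$ whose sequence of iterates is not
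compactly divergent has a fixed point.
\end{enumerate}
\end{theorem}

The proof starts from the following alternative, which is linear algebra.

\begin{proposition}\label{alternative}
A convex domain $D\subset\C^N$ which does not satisfy {\rm(7)} has the
form $D'\times\C$ in suitable linear coordinates.
\end{proposition}

On $D'\times\C$ all the conditions fail by inspection. If (7) holds, we
may assume that $\Re z_j>1$ on $D$ for all $j$, and three observations
suffice. First, if $g$ is holomorphic and $\Re g>0$, then $\log g$ is
Lipschitz for both the Kobayashi and the Bergman distance. Applied to
\emph{affine} functions $g$, this settles the four metric conditions at
once, and tautness follows. Second, the single function
$\sum\sqrt{z_j}$ gives both functions in (8). Third, the holomorphic maps
from one fixed plane domain to $D$ form a convex set which is stable under
composition with $f$, and this leads to (11).

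For comparison, the proof in \cite{BS} reaches completeness through Green
functions, Gaussier's criterion, Lempert's theorem (extended to unbounded
domains by exhaustion) and extremal discs. It also quotes Royden's theorem
on tautness and a criterion for Bergman completeness. For (11) it shows
that Kobayashi balls are convex and then refers to Abate's proof for
bounded domains \cite[Theorem 2.4.20]{Ab}. None of these results is
assumed here.

Several of the ideas below are known, although we prove all that we use.
The embedding in a product of half-planes goes back to \cite{Ba}, and the
use of supporting functionals to prove completeness is classical (see
\cite{Ab}). The Bergman case of Lemma \ref{schwarz} is the inequality
between the Carath\'eodory and Bergman metrics of Lu \cite{Lu}, Burbea
\cite{Bu} and Hahn \cite{Hahn}, with its usual proof. The square root is
the familiar Phragm\'en--Lindel\"of device. The example $w+e^w$ and the
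bounded realization by reciprocals are taken from \cite{BS}.

The argument closest to our proof of (11) combines Ca\l ka's theorem on
bounded orbits \cite{Ca} with Brouwer's theorem, applied to the asymptotic
center of an orbit; see \cite[Section 4]{HW}, and also \cite{Ab},
\cite{KS}. Our proof of Ca\l ka's theorem is a shorter form of the
covering argument of Gou\"ezel presented in \cite[Theorem 2.1]{HW}. The
asymptotic center is convex because Kobayashi balls are, a fact which is
deduced from Lempert's formula for the distance in terms of a single disc.
We replace it by a set which is convex by its definition, keeping from
\cite{Le1} only the idea of taking convex combinations of discs.

\section{Preliminary}

Let $D\subset\C^N$ be a convex domain. A \emph{separating real hyperplane}
is a set $\{\Re L=a\}$, with $L\ne0$ complex linear and $a\in\R$, which
meets $\de D$ but not $D$. Such hyperplanes are \emph{linearly
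independent} if the functionals $L$ are so over $\C$. By the supporting
hyperplane theorem, for each $p\in\de D$ we can fix a complex linear
functional $L_p$ with
\begin{equation}\label{support}
\Re L_p(z-p)>0\qquad\text{for all }z\in D.
\end{equation}

Let $\D$ be the unit disc. The \emph{Kobayashi pseudometric}
$\kappa_D(z;v)$ is the infimum of the $\lambda>0$ for which some
holomorphic $\varphi:\D\to D$ has $\varphi(0)=z$ and
$\lambda\varphi'(0)=v$. Its integrated form, that is, the infimum of the
lengths of the piecewise $C^1$ curves joining two points, is denoted by
$k_D$. On any domain this pseudodistance is finite and continuous, and
holomorphic maps do not increase it (see \cite{Ko}). In \cite{BS}, $D$ is
called \emph{hyperbolic} if $\kappa_D(z;v)>0$ whenever $v\neq0$. More often
one asks that $k_D$ be a distance, and our proof covers both definitions.
The domain is \emph{complete hyperbolic} if $k_D$ is a complete distance.

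Let $A^2(D)$ be the Hilbert space of square-integrable holomorphic
functions on $D$. Convergence in $A^2(D)$ implies locally uniform
convergence. For an orthonormal basis $\{e_j\}$, the sum $K=\sum|e_j|^2$
does not depend on the basis and can be differentiated term by term (see
\cite{Ko}). If $K>0$ on $D$, set
\[
b_D(z;v)=\Big(\sum_{j,l}\frac{\de^2\log K(z)}{\de z_j\,\de\bar z_l}\,
v_j\bar v_l\Big)^{1/2}.
\]
The domain \emph{admits the Bergman metric} if $K>0$ and $b_D(z;v)>0$
whenever $v\ne0$.

A sequence of holomorphic maps $\varphi_n$ from a domain $\Omega$ to $D$ is
\emph{compactly divergent} if, for all compact $Q_1\subset\Omega$ and
$Q_2\subset D$, only finitely many of the sets $\varphi_n(Q_1)$ meet
$Q_2$. The domain $D$ is \emph{taut} if every sequence of holomorphic maps
$\D\to D$ has a subsequence which is compactly divergent or converges
locally uniformly to a map $\D\to D$.

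Finally, let $u:\overline D\to[-\infty,\infty)$ be continuous, and
plurisubharmonic on $D$. Following \cite{Ga}, $u$ is a \emph{peak function
at infinity} if $u<0$ on $\overline D$ and $u(z)\to0$ as $z\to\infty$. It
is an \emph{antipeak function at infinity} if $u>-\infty$ on $\overline D$
and $u(z)\to-\infty$ as $z\to\infty$. For bounded $D$ the two limit
conditions are void.

All the conditions of Theorem \ref{main} are invariant under complex
affine changes of coordinates.

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{alternative}]
If $z\notin D$, the segment from a point $a\in D$ to $z$ contains some
$p\in\de D$. Then $z-p=-t(a-p)$ with $t\geq0$, so $\Re L_p(z-p)\le0$.
Together with \eqref{support}, this gives
\begin{equation}\label{intersection}
D=\{z\in\C^N:\ \Re L_p(z-p)>0\ \text{ for all }p\in\de D\}.
\end{equation}
If (7) fails, the $L_p$ do not span the dual of $\C^N$, so they all vanish
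at some $v\neq0$. By \eqref{intersection}, $D+\C v=D$. Taking $v$ as the
last basis vector, we get $D=D'\times\C$, where $D'$ is a point if $N=1$.
\end{proof}

The next lemma is the only estimate we need. We write $\de_vg$ for the
derivative of a holomorphic function $g$ in the direction $v$.

\begin{lemma}\label{schwarz}
Let $\mu$ be $\kappa_D$ or, if $K>0$ on $D$, $b_D$. Let $d$ be the
integrated form of $\mu$. If $g$ is holomorphic on $D$ and $\Re g>0$, then
\[
|\de_v\log g(a)|\le2\mu(a;v),\qquad |\log g(z)-\log g(w)|\le2d(z,w)
\]
for all $a,z,w\in D$ and $v\in\C^N$.
\end{lemma}

\begin{proof}
The second inequality follows from the first by integration along curves.
For the first, put $G=(g-g(a))/(g+\overline{g(a)})$. Then $|G|<1$,
$G(a)=0$, and
\[
|\de_v\log g(a)|\le\frac{|\de_vg(a)|}{\Re g(a)}=2|\de_vG(a)|.
\]
So it suffices to show that $|\de_vG(a)|\le\mu(a;v)$. For $\mu=\kappa_D$
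this is the Schwarz lemma for $G\circ\varphi$, with $\varphi$ as in the
definition of $\kappa_D$.

For $\mu=b_D$, note that the functions vanishing at $a$ form a closed
hyperplane of $A^2(D)$. Choose the orthonormal basis $e_0,e_1,\dots$ so
that $e_1,e_2,\dots$ span this hyperplane. Differentiating $\log K$ at $a$
gives
\[
|e_0(a)|^2\,b_D(a;v)^2=\sum_{j\ge1}|\de_ve_j(a)|^2 .
\]
The function $Ge_0$ vanishes at $a$ and has norm at most $1$, so
$Ge_0=\sum_{j\ge1}c_je_j$ with $\sum|c_j|^2\le1$. By the Cauchy--Schwarz
inequality,
\[
|e_0(a)\,\de_vG(a)|=\Big|\sum_{j\ge1}c_j\,\de_ve_j(a)\Big|
\le|e_0(a)|\,b_D(a;v).\qedhere
\]
\end{proof}

If (7) holds, then $D$ lies on one side of each of the $N$ hyperplanes, so
in suitable affine coordinates
\begin{equation}\label{normal}
D\subset\{\Re z_1>1,\dots,\Re z_N>1\}.
\end{equation}
In the next three statements, $D$ is a convex domain satisfying
\eqref{normal}.

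\begin{proposition}\label{complete}
Conditions {\rm(2), (4), (9)} and {\rm(10)} hold, and every $k_D$-bounded
set is relatively compact in $D$.
\end{proposition}

\begin{proof}
The function $(z_1\cdots z_N)^{-2}$ is square-integrable on $D$ and has no
zeros, so $K>0$. Thus Lemma \ref{schwarz} applies to both $\mu=\kappa_D$
and $\mu=b_D$. Taking $g=z_1,\dots,z_N$, we see that $\mu(a;v)>0$ for
$v\ne0$ and that $d(z,w)>0$ for $z\ne w$.

Let $E\subset D$ be $d$-bounded. By the lemma, $\log|g|$ is bounded on $E$
for each holomorphic $g$ with $\Re g>0$. The choices $g=z_j$ show that $E$
is bounded in $\C^N$. The choices $g=L_p(z-p)$ show that no $p\in\de D$
lies in $\overline E$. Hence $E$ is relatively compact in $D$. In
particular, a $d$-Cauchy sequence has a Euclidean limit point in $D$. Since
$d$ is continuous, the sequence converges to that point with respect to
$d$.
\end{proof}

\begin{lemma}\label{taut}
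A sequence of holomorphic maps $\varphi_n:\Omega\to D$ which is not
compactly divergent has a subsequence converging locally uniformly to a
map $\Omega\to D$. In particular, $D$ is taut.
\end{lemma}

\begin{proof}
After passing to a subsequence, there are compact sets $Q_1\subset\Omega$,
$Q_2\subset D$ and points $\zeta_n\in Q_1$ with
$\varphi_n(\zeta_n)\in Q_2$. If $Q\subset\Omega$ is compact and
$\zeta\in Q$, then
\[
k_D(\varphi_n(\zeta),\varphi_n(\zeta_n))\le\max_{Q\times Q_1}k_\Omega .
\]
So $\bigcup_n\varphi_n(Q)$ is $k_D$-bounded, and hence relatively compact
in $D$. Montel's theorem now gives a convergent subsequence whose limit
takes values in $D$.
\end{proof}

\begin{proposition}\label{fixed}
Condition {\rm(11)} holds.
\end{proposition}

\begin{proof}
Suppose that the iterates of $f:D\to D$ are not compactly divergent. Fix
$x_0\in D$ and put $x_{n+1}=f(x_n)$. By Lemma \ref{taut}, there is $R>0$
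such that $k_D(x_0,x_n)\le R$ for infinitely many $n$.

\emph{The orbit is $k_D$-bounded.} The set
$E=\{x_n:k_D(x_0,x_n)\le R+1\}$ has compact closure in $D$, and the open
sets $B_j=\{z\in D:k_D(z,x_j)<1\}$, $j\geq0$, cover this closure. So we can
choose $M\geq1$ with
\[
E\subset B:=B_0\cup\dots\cup B_{M-1}\qquad\text{and}\qquad
k_D(x_0,x_M)\le R.
\]
If $x_n\in B_j$ with $j<M$, then $x_{n+1}\in B_{j+1}$. Here either $j+1<M$,
or $j+1=M$ and then $x_{n+1}\in E$. In both cases $x_{n+1}\in B$. By
induction, the whole orbit lies in the $k_D$-bounded set $B$.

\emph{There is an invariant compact convex set.} By Proposition
\ref{complete} and the convexity of $D$, the orbit lies in a compact
convex set $Q\subset D$. Let $U\subset\C$ be the open
$\varepsilon$-neighborhood of $[0,1]$, where
$\varepsilon\diam Q<\dist(Q,\de D)$ in the Euclidean metric. Then all the
maps $\zeta\mapsto x_0+\zeta(x_n-x_0)$ send $U$ into $D$. Let $C$ be the
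set of points $z\in D$ with the following property:
\begin{quote}
for every sufficiently large $n$ there is a holomorphic map
$\varphi:U\to D$ with $\varphi(0)=z$ and $\varphi(1)=x_n$.
\end{quote}
By the choice of $U$, we have $x_0\in C$. The set $C$ is convex, because a
convex combination of two maps $U\to D$ sending $1$ to $x_n$ is another
such map. Replacing $\varphi$ by $f\circ\varphi$ shows that
$f(C)\subset C$. Finally, each point of $C$ is within $k_D$-distance
$k_U(0,1)$ of the orbit, so $C$ is $k_D$-bounded.

Therefore $\overline C$ is a nonempty compact convex subset of $D$ which
$f$ maps continuously into itself. By Brouwer's theorem, $f$ has a fixed
point in $\overline C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Suppose that {\rm(7)} holds}, and choose coordinates as in
\eqref{normal}. We have already proved (2), (3), (4), (9), (10) and (11).
The map $z\mapsto(1/z_1,\dots,1/z_N)$ sends $D$ biholomorphically onto a
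subdomain of $\D^N$. This gives (1), and then (5) and (6) by Liouville's
theorem. For (8), use the principal square root to define
\[
h(z)=\sqrt{z_1}+\dots+\sqrt{z_N},
\]
which is holomorphic near $\overline D$. Since $|\arg\sqrt{z_j}|<\pi/4$,
we have $\Re h\ge\sum_j\sqrt{|z_j|/2}$. Thus $\Re h$ is positive on
$\overline D$ and tends to $+\infty$ at infinity. Hence $-\Re(1/h)$ is a
peak function and $-\Re h$ is an antipeak function.

\emph{Suppose that {\rm(7)} fails.} By Proposition \ref{alternative} we
may assume that $D=D'\times\C$. Fix $a\in D'$ and let
$\ell=\{a\}\times\C$. We check that all the other conditions fail.

The line $\ell$ violates (5) and (6), and also (1) by Liouville's theorem.

The discs $\zeta\mapsto(a,w+n\zeta)$, $n\geq1$, have a common center and
derivatives tending to infinity, so (3) fails. As $w\in\C$ is arbitrary,
they also show that $\kappa_D$ vanishes on the vectors tangent to $\ell$.
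Hence $k_D=0$ on $\ell\times\ell$, and (2) and (4) fail.

An antipeak function would be subharmonic on $\ell$ with limit $-\infty$ at
infinity. By the maximum principle it would be identically $-\infty$ on
$\ell$, so (8) fails.

A square-integrable entire function on $\C$ is zero. By Fubini's theorem
$A^2(D)=\{0\}$, so (9) and (10) fail.

The map $f(z',w)=(z',w+e^w)$ has no fixed point. If $e^{w_0}=i\pi$, it
exchanges $(a,w_0)$ and $(a,w_0+i\pi)$, so its iterates are not compactly
divergent. Thus (11) fails.
\end{proof}

\begin{remark}
In the coordinates \eqref{normal}, the peak function proposed in the arXiv
version of \cite{BS} is $-\Re\sum_j1/z_j$. For $N\ge2$ it need not tend to
$0$ at infinity: on $\{\Re z_1>1,\ \Re z_2>1\}$ its value at $(2,t)$ tends
to $-1/2$ as $t\to+\infty$. The function $-\Re(1/h)$ repairs this step.
\end{remark}

\section{Applications}

Formula \eqref{intersection} also yields, with no induction on the
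dimension, the canonical decomposition of \cite[Proposition 1.2]{BS}. For a
convex domain $D$, put $V=\bigcap_{p\in\de D}\ker L_p$, with $V=\C^N$ if
$D=\C^N$.

\begin{corollary}\label{decomposition}
If $\C^N=W\oplus V$, then $D=(D\cap W)\times V$, and $D\cap W$ is a complete
hyperbolic convex domain in $W$. In any linear splitting of $D$ as the
product of a complete hyperbolic domain and a vector subspace, the
subspace is $V$ and the domain is linearly isomorphic to $D\cap W$.
\end{corollary}

\begin{proof}
By \eqref{intersection} we have $D+V=D$, which gives the splitting. If a
line $a+\C v$ lies in $\overline D$, then each $\Re L_p$ is bounded below
on it, so $v\in V$. Hence $D\cap W$ contains no complex line, and it is
complete hyperbolic by Theorem \ref{main} (trivially so if $W=\{0\}$). In
any splitting as in the statement, the subspace consists of the vectors
$v$ such that $a+\C v\subset D$ for some $a$, so it equals $V$. The other
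factor is then linearly isomorphic to the image of $D$ in $\C^N/V$.
\end{proof}

As observed in \cite[Section 4]{BS}, hyperbolicity can therefore be tested
at a single boundary point.

\begin{corollary}
Let $p$ be any boundary point of a convex domain $D$. The conditions of
Theorem \ref{main} hold if and only if $\de D$ contains no complex affine
line through $p$.
\end{corollary}

\begin{proof}
The conditions hold exactly when $V=\{0\}$. Since $D+V=D$, we have
$p+V\subset\de D$. Conversely, we saw above that the direction of any
complex line in $\overline D$ belongs to $V$.
\end{proof}

\end{document}
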